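\documentclass{amsart}
\usepackage{amssymb}
\usepackage{array}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\SI}{\Sigma}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Kl}{\mathcal{K}}
\newcommand{\mf}[1]{\underline{#1}}
\newcommand{\ulF}{\underline{\F}}
\newcommand{\ulf}{\underline{f}}
\newcommand{\ulg}{\underline{g}}
\newcommand{\mpi}{\underline{\pi}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rtarr}{\longrightarrow}
\newcommand{\iso}{\cong}
\newcommand{\sma}{\wedge}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
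\newtheorem{lem}[equation]{Lemma}
\newtheorem*{mainres}{Main Result}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\title[The Klein four slices via orbit spaces]{The Klein four slices of $\SI^n H\protect\underline{\mathbb{F}}_2$ via orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N91, 55P91; Secondary 55Q91}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guillou and Yarnall that determines every slice of $\SI^n H\ulF$, $n\geq 0$, over the group $C_2\times C_2$. The computation reduces to the fact that the three nonzero linear forms in $\F[x,y]$ are pairwise coprime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For genuine equivariant spectra, the slice filtration takes over the role of the Postnikov filtration. Dugger \cite{D} constructed it for the group $C_2$, in analogy with motivic homotopy theory \cite{V}, and Hill, Hopkins, and Ravenel \cite{Kervaire} extended it to all finite groups in their work on the Kervaire invariant. Our slices are always the {\bf regular} slices of \cite{U}.

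\begin{defn}
Let $G$ be a finite group, and write $\rho_J$ for the regular representation of a subgroup $J$. A $G$-spectrum $X$ satisfies $X\geq n$ if it can be built, by homotopy colimits and extensions, from the spectra $G_+\sma_J S^{k\rho_J}$ with $k|J|\geq n$. It satisfies $X\leq n$ if $[S^{k\rho_J+s},X]^J=0$ whenever $s\geq 0$ and $k|J|>n$. If both conditions hold, $X$ is an {\bf $n$-slice}.
\end{defn}

Every $X$ has a universal map $X\to P^nX$ to a spectrum that is $\leq n$. The fiber $P^n_nX$ of $P^nX\to P^{n-1}X$ is the $n$-slice of $X$.

Even a suspension of an Eilenberg-Mac~Lane spectrum can have many slices. For cyclic $p$-groups and constant integer coefficients, such slices were found in \cite{Y} and \cite{HHR}. Guillou and Yarnall \cite{GY} treated the Klein four-group $\Kl=C_2\times C_2$ and the constant Mackey functor $\ulF$, and Slone \cite{S} later obtained the integral analogue. The purpose of this paper is to give a simpler proof of the theorem of \cite{GY}.

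\begin{mainres}[Guillou-Yarnall]
Let $n\geq 0$. The $i$-slice of the $\Kl$-spectrum $\SI^nH\ulF$ is nontrivial exactly in the following cases:
\begin{enumerate}
\item $i=n$;
\item $i\equiv 0 \pmod 4$ and $n\leq i\leq 4n-12$;
\item $i\equiv 2\pmod 4$ and $n\leq i\leq 2n-4$.
\end{enumerate}
Each of these slices has the form $\SI^VH\mf{M}$, with $V$ and $\mf M$ as listed in Proposition~\ref{nSlice}, Theorem~\ref{4kSlices}, and Proposition~\ref{4k2Slices}.
\end{mainres}

The proof in \cite{GY} starts from the slice tower over $C_2$ and from the Poincar\'e series of Holler and Kriz \cite{HK}. For the $4k$-slices, it extracts coefficients from several of these series and runs two inductions to find the restrictions and transfers. The other slices come from a recursion relating $n$ to $n-4$, from slice towers built by hand for small $n$, and from two further arguments for the slices that the recursion misses. Recently Ghosh and Kumar \cite{GK} recovered the range of the slices and the bottom slice, the latter by analyzing cofibers of Thom classes. We know of no other proof of the whole theorem.

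Our proof has two steps. First, $\Kl$ acts freely on the unit sphere of a representation without trivial summands, except along three disjoint subspheres. One Mayer-Vietoris sequence then presents the cohomology of the orbit space as the cokernel of an explicit map of polynomials (Theorem~\ref{OrbitThm}). The presentation is natural, so it gives the restrictions and transfers along with the dimensions. This settles the $4k$-slices. Second, for each $k$, a single map to an Eilenberg-Mac~Lane spectrum identifies the slices in dimensions $4k+1$, $4k+2$, and $4k+3$ together (Proposition~\ref{Window}). There is no induction on $n$, and we need neither the $C_2$-slice tower nor any earlier computation of $RO(\Kl)$-graded homotopy. From slice theory we quote only the general facts in Section~\ref{sec:slicefiltration}, which are also used in \cite{GY}.

Several ingredients are not new. From \cite{GY} we take the notation, the reduction of the $4k$-slices to homotopy Mackey functors, the detection of restrictions and transfers by twisted suspensions, and the comparison maps in \eqref{MackeyMaps}. Comparing an orbit space with the Borel construction, relative to the singular set, is a classical device \cite[Chapter~VII]{B}. The dimensions in Theorem~\ref{OrbitThm} are due to Holler and Kriz \cite{HK}, and the surjectivity there has a counterpart in homology, proved differently by Hausmann and Schwede \cite[Proposition~2.1]{HS}. For more on the coefficients of $H\ulF$, see Ellis-Bloor \cite{EB} and Deng and Voineagu \cite{DV}.

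Section~\ref{sec:background} collects the background. We compute the cohomology of the orbit spaces in Section~\ref{sec:orbits}, assemble it into Mackey functors in Section~\ref{sec:KMackey}, and deduce the slices in Section~\ref{sec:slices}.

\section{Background}\label{sec:background}

\subsection{\texorpdfstring{$(C_2\times C_2)$}{(C2 x C2)}-representations}

The group $\Kl$ has three sign representations $\al$, $\be$, $\ga$. Their kernels $R$, $L$, $D$ are the three subgroups of order two, and the letter $C$ will stand for any one of these. The regular representation is $\rho=1+\al+\be+\ga$, and its restriction to $C$ is $2\rho_C$.

\subsection{Mackey functors}

We write $\mf M(J)$ for the value of a Mackey functor at the orbit $\Kl/J$. Cohomology without named coefficients is singular cohomology with coefficients in $\F$. Bredon cohomology with constant coefficients is the cohomology of the orbit space. Hence, for a representation $V$,
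\[
\mpi_{-n}(\SI^{-V}H\ulF)(J)\iso \rH^n_J(S^V;\ulF)\iso \rH^n(S^V/J).
\]

\subsection{Suspension, transfers, and restrictions}

Smash $\SI^{-V}H\ulF$ with the cofiber sequence $\Kl/R_+\to S^0\to S^\al$ and with its dual $S^{-\al}\to S^0\to \Kl/R_+$. The long exact sequences give the following equalities of subgroups of $\rH^n(S^V/\Kl)$, the first of them when $V$ contains $\al$:
\begin{align}
\im \tr_R^\Kl&=\ker\big(\rH^n(S^V/\Kl)\rtarr \rH^n(S^{V-\al}/\Kl)\big),\label{TrEq}\\
\ker \res^\Kl_R&=\im\big(\rH^n(S^{V+\al}/\Kl)\rtarr \rH^n(S^{V}/\Kl)\big).\label{ResEq}
\end{align}
Both arrows are induced by inclusions of representations. The same holds with $(L,\be)$ or $(D,\ga)$ in place of $(R,\al)$.

\subsection{The slice filtration}\label{sec:slicefiltration}

The next two results hold for every finite group $G$.

\begin{prop}[{\cite[Section~4]{Kervaire}, \cite{U}}]\label{Formal}\
\begin{enumerate}
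\item If the fiber of $Y\to Z$ is $\geq n+1$, then $P^nY\to P^nZ$ is an equivalence.
\item For every integer $i$, we have $P^{i+|G|}_{i+|G|}(\SI^{\rho_G}X)\simeq \SI^{\rho_G}P^i_iX$.
\end{enumerate}
\end{prop}

\begin{thm}[{\cite[Corollary~2.9, Theorem~2.10]{HY}}]\label{HYThm}
For $n\geq 0$, the condition $X\geq n$ is equivalent to the vanishing of $\pi_i(X^J)$ for all $J\leq G$ and all $i<n/|J|$.
\end{thm}

The cases $n=0$ and $n=1$ say that $P^{-1}$ and $P^0$ are Postnikov truncations. Thus $P^0_0X\simeq H\mpi_0X$, and the positive-dimensional slices of $X$ are those of its $1$-connective cover. The case $n=4$ gives the following criterion.

\begin{cor}\label{Compare}
Let $Y\to Z$ be a map of $1$-connective $\Kl$-spectra. Suppose that it is an equivalence of underlying spectra, is surjective on $\mpi_1$ and $\mpi_2$, and is injective on $\pi_1^C$ for $C=L,D,R$. Then $P^3Y\simeq P^3Z$.
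\end{cor}

\begin{proof}
The fiber is $1$-connective, its $C$-fixed points are $2$-connective, and its underlying spectrum is contractible. It is therefore $\geq 4$, and Proposition~\ref{Formal}(1) applies.
\end{proof}

\section{Orbit spaces of representation spheres}\label{sec:orbits}

\subsection{Review of \texorpdfstring{$G=C_2$}{G=C2}}

For $k\geq 1$, we have $S^{k\rho_{C_2}}/C_2\simeq \SI^{k+1}\RP^{k-1}$, so that
\begin{equation}\label{C2Eq}
\rH^n(S^{k\rho_{C_2}}/C_2)\iso
\begin{cases}
\F & k+2\leq n\leq 2k\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{The Klein four-group}

Let $A=H^*(B\Kl)=\F[x,y]$, where $x$, $y$, and $z=x+y$ are the Euler classes of $\al$, $\be$, and $\ga$. A subscript $j$ denotes the part of degree $j$.

\begin{defn}
For integers $a,b,c,j\geq 0$, let $Q_j(a,b,c)$ be the cokernel of the diagonal map
\[
\delta\colon A_j\rtarr \big(A/(x^a,x^j)\big)_j\oplus\big(A/(y^b,y^j)\big)_j\oplus\big(A/(z^c,z^j)\big)_j .
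\]
\end{defn}

\begin{lem}\label{QLem}
Let $\mu=x^{\min(a,j)}y^{\min(b,j)}z^{\min(c,j)}$. The kernel of $\delta$ consists of the multiples of $\mu$ in $A_j$, and
\[\dim Q_j(a,b,c)=\max(0,\ \deg\mu-j-1).\]
\end{lem}

\begin{proof}
The first claim holds because $x$, $y$, and $z$ are pairwise coprime. The multiples of a nonzero form of degree $m$ have codimension $\min(m,j+1)$ in $A_j$. So the target of $\delta$ has dimension $\deg \mu$, and the image has dimension $\min(\deg\mu,j+1)$.
\end{proof}

\begin{thm}\label{OrbitThm}
Let $V=a\al+b\be+c\ga$ be a representation in which at least two of $a,b,c$ are positive. Then
\[
\rH^{j+2}(S^V/\Kl)\iso
\begin{cases}
Q_j(a,b,c)& j\geq 0\\
0& j<0.
\end{cases}
\]
The standard inclusion of one such representation in another induces the evident quotient map of the groups $Q_j$. In particular, it is surjective in cohomology.
\end{thm}

\begin{proof}
Let $S=S(V)$ be the unit sphere, which is connected. Then $S^V/\Kl$ is the unreduced suspension of $S/\Kl$. This proves the vanishing for $j<0$, and it remains to find $H^{j+1}(S/\Kl)$ for $j\geq 0$.

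The kernels of two different sign representations meet trivially. Hence $S$ is obtained by attaching free $\Kl$-cells to
\[T=S(a\al)\amalg S(b\be)\amalg S(c\ga).\]
The projection $(S_{h\Kl},T_{h\Kl})\to (S/\Kl,T/\Kl)$ from the Borel construction is therefore an isomorphism in relative cohomology. This gives a Mayer-Vietoris sequence
\[
H^j(S_{h\Kl})\oplus H^j(T/\Kl)\xrightarrow{\ \theta_j\ } H^j(T_{h\Kl})\rtarr H^{j+1}(S/\Kl)\rtarr \ker\theta_{j+1}\rtarr 0 .
\]
Since $A$ is a domain, the Gysin sequence gives isomorphisms of $A$-algebras
\[
H^*(S_{h\Kl})\iso A/(x^ay^bz^c),\qquad H^*(T_{h\Kl})\iso A/(x^a)\times A/(y^b)\times A/(z^c).
\]
The tautological line bundle on $S(a\al)/\Kl=\RP^{a-1}$ pulls back to the line bundle on $S(a\al)_{h\Kl}$ defined by $\al$, and likewise for $\be$ and $\ga$. So $H^*(T/\Kl)$ maps isomorphically onto the subring
\[\F[x]/(x^a)\times \F[y]/(y^b)\times \F[z]/(z^c)\]
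of $H^*(T_{h\Kl})$. Dividing by this subring in degree $j$ kills $x^j$, $y^j$, and $z^j$ in their respective factors. Thus $\coker\theta_j=Q_j(a,b,c)$.

We claim that $\theta_j$ is injective for $j\geq 1$. Suppose that $\theta_j([p],v)=0$, where $p\in A_j$. Then $\delta(p)=0$, so $p$ is divisible by the form $\mu$ of Lemma~\ref{QLem}. If $a,b,c\leq j$, then $\mu=x^ay^bz^c$. Otherwise one exponent of $\mu$ equals $j$ and another is positive, so that $\deg\mu>j$ and $p=0$. In both cases $[p]=0$, and then $v=0$ as well.

It follows that $H^{j+1}(S/\Kl)\iso Q_j(a,b,c)$ for $j\geq 0$. The Mayer-Vietoris sequence is natural for inclusions of representations, and an inclusion induces the quotient map on each factor of $H^*(T_{h\Kl})$. This gives the last assertion.
\end{proof}

\section{Mackey functors for \texorpdfstring{$\Kl=C_2\times C_2$}{K=C2 x C2}}\label{sec:KMackey}

We need the following Mackey functors, named as in \cite{GY}. In each of them the Weyl groups act trivially.
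\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc|l}
\mf M&\mf M(\Kl)&\mf M(C)&\mf M(e)&\text{nonzero maps}\\ \hline
\ulF&\F&\F&\F&\text{all restrictions}\\
\ulF^*&\F&\F&\F&\text{all transfers}\\
\ulg&\F&0&0&\text{none}\\
\phi^*_{LDR}\ulf&0&\F&0&\text{none}\\
\ulf&0&0&\F&\text{none}\\
\mf w^*&0&\F&\F&\text{the three }\tr_e^C\\
\mf{mg}^*&\F^2&\F&0&\text{the three $\tr_C^\Kl$, with distinct images}\\
\phi^*_{LDR}\ulF^*&\F^3&\F&0&\text{the three $\tr_C^\Kl$, with independent images}
\end{array}
\]
The last two have the Lewis diagrams
\[
\xymatrix@R=3.5ex{
&\F^2&\\
\F\ar[ur]^{i_1}&\F\ar[u]^{\Delta}&\F\ar[ul]_{i_2}\\
&0&}
\qquad\qquad
\xymatrix@R=3.5ex{
&\F^3&\\
\F\ar[ur]^{i_1}&\F\ar[u]^{i_2}&\F\ar[ul]_{i_3}\\
&0&}
\]
The identity at the trivial subgroup defines two maps and a short exact sequence
\begin{equation}\label{MackeyMaps}
\ulF^*\twoheadrightarrow\ulf\hookrightarrow\ulF,
\qquad\qquad
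0\rtarr\phi^*_{LDR}\ulf\rtarr\mf w^*\rtarr\ulf\rtarr 0.
\end{equation}

\begin{notn}
Let $\mf M^n_k=\mpi_{-n}(\SI^{-k\rho}H\ulF)$, so that $\mf M^n_k(J)\iso\rH^n(S^{k\rho}/J)$.
\end{notn}

\begin{prop}\label{MackeyProp}
For $k\geq 1$,
\[
\mf M^n_k\iso
\begin{cases}
\ulg^{2(n-k)-5}& k+3\leq n\leq 2k+1\\
\phi^*_{LDR}\ulF^*\oplus\ulg^{4k-n-2}& 2k+2\leq n\leq 4k-2\\
\mf{mg}^*& n=4k-1\text{ and }k\geq 2\\
\ulF^*& n=4k\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
Write $\mf M=\mf M^n_k$ and $j=n-k-2$. The group $\mf M(e)$ is $\F$ for $n=4k$ and is zero otherwise. By \eqref{C2Eq}, the group $\mf M(C)$ is $\F$ for $2k+2\leq n\leq 4k$ and is zero otherwise. In particular, all Weyl actions are trivial. By Theorem~\ref{OrbitThm}, the group $\mf M(\Kl)$ is $Q_j(k,k,k)$, or zero if $j<0$. Lemma~\ref{QLem} gives its dimension as
\[
d=\begin{cases}
2j-1=2(n-k)-5& k+3\leq n\leq 2k+1\\
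3k-j-1=4k-n+1& 2k+2\leq n\leq 4k\\
0&\text{otherwise.}
\end{cases}
\]
This finishes the proof unless $2k+2\leq n\leq 4k$, which we now assume. Then $j\geq k$.

The restrictions out of $\mf M(\Kl)$ vanish, by \eqref{ResEq} and the surjectivity in Theorem~\ref{OrbitThm}. By \eqref{TrEq}, the image of $\tr_R^\Kl$ is the kernel of
\[Q_j(k,k,k)\rtarr Q_j(k-1,k,k).\]
This kernel is represented by the multiples of $x^{k-1}$ in the first summand, and similarly for $L$ and $D$. So dividing $\mf M(\Kl)$ by the images of $t$ of the three transfers lowers $t$ of the arguments of $Q_j(k,k,k)$ by one. The quotient has dimension $\max(0,d-t)$ by Lemma~\ref{QLem}. In other words, the images of any $t$ of these transfers span a subspace of dimension $\min(t,d)$.

If $d\geq 3$, the three images are independent lines, so $\mf M\iso\phi^*_{LDR}\ulF^*\oplus\ulg^{d-3}$. If $d=2$, they are distinct lines, so $\mf M\iso\mf{mg}^*$. If $d=1$, then $n=4k$ and each $\tr_C^\Kl$ is an isomorphism. In this case $\tr_e^C$ is also surjective, because the top-dimensional cells of $S^{k\rho}$ are free. Since $\res^C_e\tr^C_e=2=0$, the map $\res^C_e$ vanishes, and $\mf M\iso\ulF^*$.
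\end{proof}

\section{The slices of \texorpdfstring{$\SI^nH_\Kl\protect\underline{\mathbb{F}}_2$}{suspensions of HF2}}\label{sec:slices}

We begin by recognizing a few Eilenberg-Mac~Lane spectra as slices. These examples are known (see \cite{GY}, and \cite{S} for all $2$-slices), but they are quick to verify. For $m\geq 0$, the condition $\SI^dH\mf M\leq m$ says by definition that
\begin{equation}\label{UpperEq}
\rH^i_J(S^{k\rho_J};\mf M)=0\qquad\text{whenever $i\leq d$ and $k|J|>m$.}
\end{equation}
Only $k\geq 1$ occurs here.

\begin{lem}\label{SmallSlices}\
\begin{enumerate}
\item $\SI H\ulf$ is a $1$-slice, and $\SI^2H\ulf$ and $\SI H\phi^*_{LDR}\ulf$ are $2$-slices.
\item $\SI^nH\ulF$ is an $n$-slice for $0\leq n\leq 4$.
\end{enumerate}
\end{lem}

\begin{proof}
All the lower bounds follow from Theorem~\ref{HYThm}, so we check \eqref{UpperEq}.

(1) Each spectrum has the form $\SI^dH\mf M$, where $d\leq 2$ and $\mf M$ is supported on the subgroups of a single order $q$. We need \eqref{UpperEq} for $m=dq$. Write $S^{k\rho_J}$ as the smash product of $S^k$ with spheres of sign representations, and use the product cell structure. The stabilizer of a cell of dimension $k+u$ is an intersection of $u$ subgroups of index two in $J$. If this stabilizer has order $q$ and $k+u\leq d\leq 2$, then
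\[k|J|\leq k2^uq=(k+u)q\leq dq.\]
So when $k|J|>dq$, the reduced cellular cochains vanish in degrees $\leq d$.

(2) It suffices to show that if $i\leq 4$ and $\rH^i(S^{k\rho_J}/J)\neq 0$, then $i=k|J|$. This is clear for $J=e$. For $J=C$, formula \eqref{C2Eq} forces $(k,i)=(2,4)$. For $J=\Kl$, Proposition~\ref{MackeyProp} forces $(k,i)=(1,4)$.
\end{proof}

By Theorem~\ref{HYThm}, the spectrum $\SI^nH\ulF$ has no slices below dimension $n$. By Proposition~\ref{Formal}(2) and the definition of $\mf M^n_k$,
\begin{equation}\label{Shift}
P^{4k+i}_{4k+i}(\SI^nH\ulF)\simeq\SI^{k\rho}P^i_i(\SI^{n-k\rho}H\ulF),
\qquad
\mpi_i(\SI^{n-k\rho}H\ulF)\iso\mf M_k^{n-i}.
\end{equation}
Taking $i=0$ gives
\begin{equation}\label{ZeroSlice}
P^{4k}_{4k}(\SI^nH\ulF)\simeq\SI^{k\rho}H\mf M^n_k.
\end{equation}
The next proposition handles $i=1,2,3$.

\begin{prop}\label{Window}
Let $k\geq 1$. The $1$-, $2$-, and $3$-slices of $\SI^{n-k\rho}H\ulF$ are as follows, and all three are trivial for the values of $n$ not shown.
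\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
&P^1_1&P^2_2&P^3_3\\ \hline
2k+3\leq n\leq 4k&*&\SI H\phi^*_{LDR}\ulf&*\\
n=4k+1&\SI H\ulf&\SI H\phi^*_{LDR}\ulf&*\\
n=4k+2&*&\SI^2H\ulf&*\\
n=4k+3&*&*&\SI^3H\ulF
\end{array}
\]
\end{prop}

\begin{proof}
Let $Y$ be the $1$-connective cover of $\SI^{n-k\rho}H\ulF$, and put $r=n-4k$. The slices in question are those of $P^3Y$. If $r\leq 0$, the underlying spectrum of $Y$ is contractible. If $r\geq 1$, it is $\SI^rH\F$, and Proposition~\ref{MackeyProp} shows that $Y$ is $r$-connective with $\mpi_rY\iso\ulF^*$. In particular, $P^3Y\simeq *$ for $r\geq 4$.

For $r=3$ and $r=2$, the lowest Postnikov section of $Y$ and \eqref{MackeyMaps} give, respectively,
\[
Y\rtarr\SI^3H\ulF^*\rtarr\SI^3H\ulF
\qquad\text{and}\qquad
Y\rtarr\SI^2H\ulF^*\rtarr\SI^2H\ulf .
\]
Each composite is an underlying equivalence and is surjective on $\mpi_2$, while $\mpi_1$ vanishes on its source and target. The targets are a $3$-slice and a $2$-slice by Lemma~\ref{SmallSlices}, so Corollary~\ref{Compare} identifies them with $P^3Y$.

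Now let $r\leq 1$. The restrictions in $\mpi_1Y=\mf M_k^{n-1}$ vanish, so replacing its value at $\Kl$ by zero defines a quotient Mackey functor $\mf N$. The composite
\[Y\rtarr\SI H\mpi_1Y\rtarr\SI H\mf N\]
is an underlying equivalence, is surjective on $\mpi_1$ and $\mpi_2$, and is bijective on each $\pi_1^C$. Hence $P^3Y\simeq P^3\SI H\mf N$ by Corollary~\ref{Compare}. According to Proposition~\ref{MackeyProp},
\[
\mf N\iso\begin{cases}
0&n\leq 2k+2\\
\phi^*_{LDR}\ulf&2k+3\leq n\leq 4k\\
\mf w^*&n=4k+1.
\end{cases}
\]
In the second case, $\SI H\mf N$ is a $2$-slice by Lemma~\ref{SmallSlices}. In the third, \eqref{MackeyMaps} gives a fiber sequence
\[\SI H\phi^*_{LDR}\ulf\rtarr\SI H\mf w^*\rtarr\SI H\ulf.\]
Its outer terms are a $2$-slice and a $1$-slice, so they are the slices of $\SI H\mf w^*$.
\end{proof}

It remains only to restate these results in the form of \cite[Proposition~5.5, Theorem~5.6, Proposition~5.12]{GY}.

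\subsection{The \texorpdfstring{$n$}{n}-slice}

\begin{prop}\label{nSlice}
For $0\leq n\leq 4$, the spectrum $\SI^nH\ulF$ is itself an $n$-slice. For $k\geq 1$,
\[
P^n_n(\SI^nH\ulF)\simeq
\begin{cases}
\SI^{k\rho}H\ulF^*&n=4k\\
\SI^{k\rho+1}H\ulf&n=4k+1\\
\SI^{k\rho+2}H\ulf&n=4k+2\\
\SI^{k\rho+3}H\ulF&n=4k+3.
\end{cases}
\]
\end{prop}

\begin{proof}
The first claim is Lemma~\ref{SmallSlices}(2). The case $n=4k$ follows from \eqref{ZeroSlice} and Proposition~\ref{MackeyProp}. The other cases follow from \eqref{Shift} and the last three rows of the table in Proposition~\ref{Window}.
\end{proof}

\subsection{The \texorpdfstring{$4k$}{4k}-slices}

\begin{thm}\label{4kSlices}
If $n>4$, then
\[
P^{4k}_{4k}(\SI^nH\ulF)\simeq
\begin{cases}
\SI^kH\ulg^{2(n-k)-5}&2n-3\leq 4k\leq 4n-12\\
\SI^{k\rho}H\big(\phi^*_{LDR}\ulF^*\oplus\ulg^{4k-n-2}\big)&n+2\leq 4k\leq 2n-4\\
\SI^{k\rho}H\mf{mg}^*&4k=n+1\\
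\SI^{k\rho}H\ulF^*&4k=n\\
*&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
There are no slices below dimension $n$, so we may take $k\geq 1$. Substitute Proposition~\ref{MackeyProp} into \eqref{ZeroSlice} and solve the inequalities for $4k$. In the first line we have used $\SI^{k\rho}H\ulg\simeq\SI^kH\ulg$. This holds because the cells of $S^{k\rho}$ outside $S^k$ have proper stabilizers, over which $H\ulg$ is contractible.
\end{proof}

\subsection{The \texorpdfstring{$(4k+2)$}{(4k+2)}-slices}

\begin{prop}\label{4k2Slices}
Let $n\geq 0$. If $n<4k+2\leq 2n-4$, then
\[P^{4k+2}_{4k+2}(\SI^nH\ulF)\simeq\SI^{k\rho+1}H\phi^*_{LDR}\ulf.\]
Every other slice whose dimension is greater than $n$ and not divisible by $4$ is trivial.
\end{prop}

\begin{proof}
For $n\leq 4$, the range is empty and Lemma~\ref{SmallSlices}(2) applies. For $n>4$, use \eqref{Shift} and Proposition~\ref{Window}. The only nontrivial entries $P^i_i$ of the table with $4k+i>n$ are the $2$-slices in the first two rows. These rows cover $2k+3\leq n\leq 4k+1$, which is the condition $n<4k+2\leq 2n-4$.
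\end{proof}

All the Mackey functors listed in these three statements are nonzero, so the proof of the Main Result is complete.

\begin{rem}
The summary in the introduction of \cite{GY} describes each $i$-slice as $\SI^VH\mf M$ with $\dim V=i$. This is so in Proposition~\ref{nSlice} and, by \eqref{ZeroSlice}, in Theorem~\ref{4kSlices}. The slices of Proposition~\ref{4k2Slices} are an exception: here, as in \cite[Proposition~5.12]{GY}, we have $\dim V=i-1$. No other choice of $V$ and $\mf M$ achieves $\dim V=i$ for them. Indeed, $\mf M(e)$ must vanish, and restricting to $C$ then forces $\dim V^C=2k+1$. Hence $\dim V=\sum_C\dim V^C-2\dim V^\Kl$ is odd.
\end{rem}

\end{document}
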